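\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[british]{babel}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem*{theoremA*}{Theorem A}
\newtheorem*{theoremB*}{Theorem B}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\gog}{\mathfrak g}
\newcommand{\goh}{\mathfrak h}
\newcommand{\calL}{\mathcal L}
\newcommand{\calD}{\mathcal D}
\newcommand{\ev}{\operatorname{ev}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Heisenberg algebra with colliding points]{The homology of the Heisenberg algebra with colliding points}
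\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hanlon conjectured that the Heisenberg Lie algebra $\goh$ has \emph{property M}: the homology of $\goh\otimes\mC[t]/(t^n)$ should be the $n$-th tensor power of the homology of $\goh$. He also conjectured a product formula for the eigenvalues of the Laplacian on a part of the corresponding chain complex. We prove both conjectures for the three-dimensional Heisenberg algebra and every $n$, and we determine the spectrum of the Laplacian on the whole complex. The proof regards $t^n$ as a collision of $n$ points and extends the Laplacian to the family in which the points move. Its spectrum is constant in this family, and can be read off when the points are far apart.
\end{abstract}

\maketitle

\section{Introduction}

Let $\gog$ be a finite-dimensional complex Lie algebra and let $D\in\mC[t]$ be a monic polynomial of degree $n$. If the roots of $D$ are distinct, then $\gog\otimes\mC[t]/(D)$ is a direct sum of $n$ copies of $\gog$, and its homology is $H_\bullet(\gog)^{\otimes n}$. When the roots collide, the homology may grow. Following Hanlon, one says that $\gog$ has \emph{property M} if it does not, that is, if for every $n$ there is an isomorphism of graded vector spaces
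$$
H_\bullet\big(\gog\otimes\mC[t]/(t^n)\big)\simeq H_\bullet(\gog)^{\otimes n}.
$$

In his work on the Macdonald constant term identities \cite{H86,H90}, Hanlon conjectured property M for three classes of Lie algebras: the semisimple ones, their nilpotent upper summands, and the Heisenberg algebras. The first case is part of the strong Macdonald conjecture, proved by Fishel, Grojnowski and Teleman \cite{FGT}. The second was disproved by Kumar \cite{Ku}. To our knowledge, the third has remained open even for the three-dimensional Heisenberg algebra $\goh$, which has a basis $e,f,x$ with $[e,f]=x$ and $x$ central. For this algebra the conjecture predicts a homology of total dimension $6^n$. The homology is graded by the number of factors of type $x$, which lies between $0$ and $n$. Hanlon and Wachs \cite{HW} proved that the two extreme components have the predicted dimension $3^n$.

Our first result establishes the conjecture for $\goh$ in all degrees. We say that a chain has \emph{tridegree} $(p,q,r)$ if it has $p$ factors of type $e$, $q$ of type $f$ and $r$ of type $x$. We record the tridegree by the monomial $u^pv^qw^r$.

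\begin{theoremA*}[Theorem \ref{teo:family} and Corollary \ref{cor:M}]
The three-dimensional Heisenberg algebra has property M. More precisely, the trigraded Poincar\'e polynomial of $H_\bullet(\goh\otimes\mC[t]/(t^n))$ is
$$
(1+u+v+uw+vw+uvw)^n .
$$
The same formula holds for every monic polynomial of degree $n$ in place of $t^n$, and over every field of characteristic greater than $n(n+1)/2$.
\end{theoremA*}

Following Kostant \cite{Ko}, one can study the homology through the Laplacian $\calL_0=\partial\partial^*+\partial^*\partial$, where the wedge monomials in the elements $et^i$, $ft^i$, $xt^i$ are declared orthonormal. Hanlon \cite{H90} conjectured that on the chains with no factor of type $x$ the eigenvalues of $\calL_0$ are integers, with generating function
\begin{equation}\label{eq:hanlon}
\prod_{i=1}^n\big(1+u+v+\lambda^i\,uv\big),
\end{equation}
where the exponent of $\lambda$ records the eigenvalue. This is known as Hanlon's eigenvalue conjecture. Special cases were proved by Adin and Athanasiadis \cite{AA}. We determine the spectrum in every tridegree, and \eqref{eq:hanlon} is the case $w=0$ of the following formula.

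\begin{theoremB*}[Theorem \ref{teo:spectrum}]
The eigenvalues of $\calL_0$ are integers. The multiplicity of the eigenvalue $m$ in tridegree $(p,q,r)$ is the coefficient of $u^pv^qw^r\lambda^m$ in
$$
\prod_{i=1}^n\Big(1+u+v+uw+vw+uvw+\lambda^i\,(uv+w)\Big).
$$
\end{theoremB*}

Our strategy comes from the computation by Fortuna, Lombardo, Maffei and Melani \cite{FLMM} of the semi-infinite cohomology of Weyl modules with two singular points. They use a complex which is free over the ring parametrising the position of the points. Away from the diagonal it factorises into one-point complexes, and the absence of torsion carries information across the collision. We use the same scheme with $n$ points. There is one difference: in \cite{FLMM} the cohomology at the collision is known from the work of Frenkel and Gaitsgory, whereas here it is the unknown, and the deformation alone only bounds it from below.

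To obtain the opposite bound, we put the Laplacian in the family as well. We let the boundary operator vary with the points, but we keep fixed the operator $\partial^*$ of the special fibre. The resulting Laplacian is no longer self-adjoint, but its characteristic polynomial does not depend on the points. At distinct points it is a sum of one-point and two-point terms, with coefficients $z_i/(z_i-z_j)$ like those familiar from Dunkl operators and trigonometric Gaudin Hamiltonians. We show that the two-point terms do not contribute to the spectrum when $z_1\ll z_2\ll\dots\ll z_n$. This last step uses that $\goh$ has dimension three. We do not settle property M for the Heisenberg algebras of higher dimension (see Remark \ref{rmk:higher}).

\medskip

Section \ref{sec:basic} introduces the family of complexes and its Laplacian. In Section \ref{sec:distinct} we compute the matrix of the Laplacian at distinct points. Theorem B is proved in Section \ref{sec:spectrum} and Theorem A in Section \ref{sec:homology}.

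\section{Basic constructions}\label{sec:basic}

Throughout the paper $n\geq1$ is fixed and $N=n(n+1)/2$. We put
$$
h=1+u+v+uw+vw+uvw .
$$

\subsection{Rings}
We set
$$
k=\mZ[1/N!],\qquad A=k[a_1,\dots,a_n],\qquad \calD=t^n+a_1t^{n-1}+\dots+a_n\in A[t].
$$
A monic polynomial $D$ of degree $n$ over a commutative $k$-algebra $B$ is the image of $\calD$ under a unique homomorphism of $k$-algebras $A\to B$. If $z=(z_1,\dots,z_n)\in\mC^n$ has distinct coordinates, we write $\ev_z:A\to\mC$ for the homomorphism corresponding to $\prod_i(t-z_i)$. The following remark plays for us the role of \cite[Lemma 2.1]{FLMM}.

\begin{lemma}\label{lem:torsion}
Let $\varphi$ be a morphism of finitely generated projective $A$-modules. If the base change of $\varphi$ along every $\ev_z$ is zero, then $\varphi=0$.
\end{lemma}

\begin{proof}
After adding direct summands, on which we extend $\varphi$ by zero, we may assume that the modules are free. The matrix entries of $\varphi$ are then polynomials in $a_1,\dots,a_n$ which vanish at all complex points where the discriminant of $\calD$ is not zero.
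\end{proof}

\subsection{Lie algebras and chain complexes}
Let $B$ be a commutative ring and let $D\in B[t]$ be monic of degree $n$. We identify $B[t]/(D)$ with the module $P$ of polynomials of degree less than $n$. The $B$-Lie algebra $\goh_D$ is the module $eP\oplus fP\oplus xP$, whose only non-zero brackets are
$$
[eg,fg']=-[fg',eg]=x\,(gg'\bmod D).
$$
It has the basis $e_i=et^i$, $f_i=ft^i$, $x_i=xt^i$, with $0\leq i<n$.

Let $C$ be the exterior algebra of this module. It does not depend on $D$, and it is the direct sum of its components $C^{p,q,r}$ of tridegree $(p,q,r)$. The \emph{weight} of a wedge monomial is its total degree in $t$.

Given a basis of $\goh_D$ and an element $y$ of it, we write $y$ also for left multiplication by $y$ on $C$. We write $y^*$ for the odd derivation which sends $y$ to $1$ and the other basis elements to $0$. With this notation the Chevalley--Eilenberg boundary operator is
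\begin{equation}\label{eq:boundary}
\partial_D=\sum_{0\leq i,j<n}[e_i,f_j]\,f_j^*e_i^* .
\end{equation}
It is homogeneous of tridegree $(-1,-1,1)$. Hence the homology $H_\bullet(\goh_D)$ of $(C,\partial_D)$ is trigraded, and the homological degree is $p+q+r$. We write $\partial_0$ for $\partial_{t^n}$.

\begin{lemma}\label{lem:kunneth}
If $B=\mC$ and $D$ has distinct roots, then the trigraded Poincar\'e polynomial of $H_\bullet(\goh_D)$ is $h^n$.
\end{lemma}

\begin{proof}
In the complex of $\goh$ the only non-zero boundary of a monomial is $\partial(e\wedge f)=x$. The other six monomials give a basis of the homology, with Poincar\'e polynomial $h$. Since $\goh_D\simeq\goh^{\oplus n}$, the K\"unneth formula gives the result.
\end{proof}

\subsection{The Laplacian}
Consider the operator
$$
\delta=\sum_{i+j<n}e_if_j\,x_{i+j}^* .
$$
Over $\mC$ it is the adjoint of $\partial_0$ for the Hermitian form in which the wedge monomials are orthonormal. It is the odd derivation of $C$ which kills $eP\oplus fP$ and sends $x_m$ to $\sum_{i+j=m}e_if_j$. In particular $\delta^2=0$.

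\begin{definition}
The \emph{Laplacian} of $\goh_D$ is $\calL_D=\partial_D\delta+\delta\partial_D$.
\end{definition}

We stress that $\delta$ does not depend on $D$. The operator $\calL_D$ preserves the tridegree and commutes with $\partial_D$ and $\delta$. For $D=t^n$ it is the operator $\calL_0$ of the Introduction, whose matrix is symmetric with integer entries.

\begin{lemma}\label{lem:constant}
For every $B$ and $D$, the operators $\calL_D$ and $\calL_0$ have the same characteristic polynomial on $C^{p,q,r}$.
\end{lemma}

\begin{proof}
The terms of \eqref{eq:boundary} with $i+j<n$ add up to $\partial_0$ and preserve the weight. If $i+j\geq n$, the remainder of $t^{i+j}$ modulo $D$ has degree less than $i+j$, so the corresponding term strictly lowers the weight. As $\delta$ preserves the weight, $\calL_D$ is block triangular for the weight decomposition, and its diagonal blocks are those of $\calL_0$.
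\end{proof}

\section{The Laplacian at distinct points}\label{sec:distinct}

In this section $B=\mC$ and $D=\prod_{i=1}^n(t-z_i)$ has distinct roots. For $i\neq j$ we set
$$
d_i=D'(z_i),\qquad b_{ij}=\frac{z_i}{z_i-z_j},\qquad \kappa_i=1+\sum_{l\neq i}b_{il}.
$$
If $\mathsf X$ is a statement, $[\mathsf X]$ is $1$ when $\mathsf X$ holds and $0$ otherwise.

\subsection{Bases}
The Lagrange polynomials $\ell_i=D/\big(d_i(t-z_i)\big)$, for $1\leq i\leq n$, are orthogonal idempotents of $\mC[t]/(D)$. We use the basis
$$
E_i=e\ell_i,\qquad F_i=f\ell_i,\qquad X_i=x\ell_i
$$
of $\goh_D$, and we define
$$
\psi_{i,1}=E_i,\qquad \psi_{i,2}=F_i,\qquad \psi_{i,3}=X_i^* .
$$
We label a wedge monomial in this basis by a \emph{state} $S=(S_1,\dots,S_n)$, where $S_i\subset\{1,2,3\}$, according to the following rule: $1\in S_i$ if $E_i$ occurs, $2\in S_i$ if $F_i$ occurs, and $3\in S_i$ if $X_i$ does \emph{not} occur. We fix an order of the factors and identify states with monomials. We also put $\nu_i=\nu_i(S)=|S_i|$.

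With these conventions $\psi_{i,c}$ kills $S$ if $c\in S_i$, and otherwise it adds $c$ to $S_i$, up to a sign. Define
$$
\theta_i=\psi_{i,1}\psi_{i,2}\psi_{i,3},\qquad \partial_i=X_iF_i^*E_i^* .
$$
Up to sign, $\theta_i$ replaces $S_i=\emptyset$ by $S_i=\{1,2,3\}$, and $\partial_i$ does the reverse. Both operators kill all other states. Finally, for $i\neq j$ and $c\in\{1,2,3\}$, let $\theta_{ij}^c$ be the product obtained from $\theta_i$ by replacing the factor $\psi_{i,c}$ with $\psi_{j,c}$.

\begin{proposition}\label{prp:formulas}
We have $\partial_D=\sum_i\partial_i$ and
$$
\delta=\sum_i\kappa_i\,\theta_i+\sum_{i\neq j}b_{ij}\Big(\theta_{ij}^1+\theta_{ij}^2+\frac{d_i}{d_j}\,\theta_{ij}^3\Big).
$$
\end{proposition}

\begin{proof}
The first formula holds because $[E_i,F_j]=[i=j]\,X_i$. For the second, attach to $g\in P$ the polynomial
$$
\gamma_g(t_1,t_2)=\frac{t_1g(t_1)-t_2g(t_2)}{t_1-t_2}.
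$$
For $g=t^m$ it equals $\sum_{i+j=m}t_1^it_2^j$. Hence $\delta(xg)$ is the image of $\gamma_g$ under the linear map $g_1(t_1)g_2(t_2)\mapsto (eg_1)(fg_2)$. Since $\gamma_g$ has degree less than $n$ in each variable, Lagrange interpolation gives
$$
\delta=\sum_{i,j,l}\gamma_{\ell_i}(z_j,z_l)\,E_jF_lX_i^* .
$$
If $i,j,l$ are distinct, then $\gamma_{\ell_i}(z_j,z_l)=0$. For $i\neq j$ we have
$$
\gamma_{\ell_i}(z_j,z_i)=\gamma_{\ell_i}(z_i,z_j)=b_{ij},
$$
and these are the coefficients of $\theta^1_{ij}$ and $\theta^2_{ij}$. On the diagonal, $\gamma_g(t,t)=g(t)+tg'(t)$. Therefore
$$
\gamma_{\ell_i}(z_i,z_i)=1+z_i\sum_{l\neq i}\frac1{z_i-z_l}=\kappa_i,\qquad
\gamma_{\ell_j}(z_i,z_i)=\frac{z_i\,d_i}{(z_i-z_j)\,d_j}=b_{ij}\frac{d_i}{d_j},
$$
and these are the coefficients of $\theta_i$ and $\theta^3_{ij}$.
\end{proof}

\subsection{Commutation relations}
The off-diagonal entries of $\calL_D$ are described by two kinds of operations on states.

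\begin{definition}
Let $i\neq j$ and $c\in\{1,2,3\}$.
\begin{enumerate}[\indent a)]
\item A \emph{single move} of type $(i,j,c)$ transfers $c$ from $S_i$ to $S_j$. It is allowed if $c\in S_i$, $c\notin S_j$ and $\nu_i\in\{1,3\}$.
\item A \emph{double move} of type $(i,j,c)$ transfers the two elements different from $c$ from $S_j$ to $S_i$. It is allowed if both belong to $S_j$ and neither belongs to $S_i$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:matrix}
For every state $S$ we have
$$
\calL_D\,S=\Big(\sum_{i:\ \nu_i\in\{0,3\}}\kappa_i\Big)S+\sum_{S\to S'}\pm\, b_{ij}\Big(\frac{d_i}{d_j}\Big)^{[c=3]}S',
$$
where the last sum runs over all allowed moves $S\to S'$, and $(i,j,c)$ is the type of the move.
\end{lemma}

\begin{proof}
We expand $\calL_D=[\partial_D,\delta]_+$ by Proposition \ref{prp:formulas}. The operator $\partial_l$ anticommutes with $\theta_i$ if $l\neq i$, and with $\theta^c_{ij}$ if $l\notin\{i,j\}$. Three kinds of terms remain.

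The operators $\partial_i\theta_i$ and $\theta_i\partial_i$ are the projections onto the states with $\nu_i=0$ and $\nu_i=3$, respectively. This gives the diagonal term.

The operator $\partial_i\theta^c_{ij}$ kills $S$ unless $S_i=\{c\}$ and $c\notin S_j$. The operator $\theta^c_{ij}\partial_i$ kills $S$ unless $S_i=\{1,2,3\}$ and $c\notin S_j$. In both cases the effect is, up to sign, to transfer $c$ from $S_i$ to $S_j$. Thus $[\partial_i,\theta^c_{ij}]_+$ gives the single moves.

The operators $\partial_j\theta^c_{ij}$ and $\theta^c_{ij}\partial_j$ kill $S$ unless $S_i\subset\{c\}$. In addition, the first requires $S_j=\{1,2,3\}\smallsetminus\{c\}$ and the second requires $S_j=\{1,2,3\}$. In both cases the effect is, up to sign, to transfer the two elements different from $c$ from $S_j$ to $S_i$. Thus $[\partial_j,\theta^c_{ij}]_+$ gives the double moves.
\end{proof}

\section{The spectrum of the Laplacian}\label{sec:spectrum}

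We now remove the off-diagonal terms of Lemma \ref{lem:matrix}. Some of them will be discarded by triangularity, and the others will become small after a rescaling of the basis. We use three functions on $\{0,1,2,3\}$:
$$
\begin{array}{c|rrrr}
\nu&0&1&2&3\\ \hline
\sigma(\nu)&-1&0&0&1\\
\alpha(\nu)&0&0&1&1\\
\phi(\nu)&0&-1&1&0
\end{array}
$$
For a state $S$ we put
$$
\sigma(S)=\sum_i\sigma(\nu_i),\qquad \phi_i(S)=\phi(\nu_i),\qquad \eta_i(S)=[3\in S_i]-\alpha(\nu_i).
$$
A single move of type $(i,j,c)$ is called \emph{exceptional} if it changes $\nu_j$ from $1$ to $2$. All other single moves, and all double moves, are called \emph{ordinary}.

\begin{lemma}\label{lem:moves}
Consider an allowed move of type $(i,j,c)$.
\begin{enumerate}[\indent a)]
\item If the move is exceptional, it lowers $\sigma(S)$ by one.
\item If the move is ordinary, it preserves $\sigma(S)$. Moreover, it changes $(\phi_i,\phi_j)$ by $(1,-1)$, and it changes $(\eta_i,\eta_j)$ by $(-[c=3],[c=3])$.
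\end{enumerate}
\end{lemma}

\begin{proof}
The possible changes of $\nu_i$ and $\nu_j$, and the resulting changes of $\sigma$, $\alpha$ and $\phi$, are the following:
$$
\begin{array}{l|l|rrr}
&\text{change of }\nu&\sigma&\alpha&\phi\\ \hline
\text{single move, at }i&1\to0\ \text{ or }\ 3\to2&-1&0&1\\
\text{ordinary single move, at }j&0\to1\ \text{ or }\ 2\to3&1&0&-1\\
\text{exceptional move, at }j&1\to2&0&1&2\\
\text{double move, at }i&0\to2\ \text{ or }\ 1\to3&1&1&1\\
\text{double move, at }j&2\to0\ \text{ or }\ 3\to1&-1&-1&-1
\end{array}
$$
This proves the claims about $\sigma$ and $\phi$. An ordinary single move leaves $\alpha(\nu_i)$ and $\alpha(\nu_j)$ unchanged, and it takes the element $3$ from $S_i$ to $S_j$ exactly when $c=3$. A double move takes the element $3$ from $S_j$ to $S_i$ exactly when $c\neq3$, so it changes $\eta_i$ by $[c\neq3]-1=-[c=3]$ and $\eta_j$ by the opposite amount.
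\end{proof}

\begin{theorem}\label{teo:spectrum}
For every $B$ and $D$, the characteristic polynomial of $\calL_D$ on $C^{p,q,r}$ is $\prod_{m=0}^N(T-m)^{\mu(p,q,r;m)}$, where
$$
\sum_{p,q,r,m}\mu(p,q,r;m)\,u^pv^qw^r\lambda^m=\prod_{i=1}^n\big(h+\lambda^i(uv+w)\big).
$$
\end{theorem}

\begin{proof}
By Lemma \ref{lem:constant} it is enough to compute the characteristic polynomial $\chi$ of $\calL_0$ on $C^{p,q,r}$, and we may do so over $\mC$. For a real number $s>1$, let $D_s$ be the monic polynomial with roots
$$
z_i=s^{2i},\qquad 1\leq i\leq n.
$$
By Lemma \ref{lem:constant} again, $\chi$ is the characteristic polynomial of $\calL_{D_s}$ for every $s$. Let $M_s$ be the matrix of $\calL_{D_s}$ in the basis of states of tridegree $(p,q,r)$. The set of these states does not depend on $s$.

By Lemmas \ref{lem:matrix} and \ref{lem:moves}, the matrix $M_s$ is block triangular with respect to $\sigma(S)$. Its block diagonal part $M'_s$ is obtained by deleting the terms that come from exceptional moves. Hence $M'_s$ also has characteristic polynomial $\chi$.

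Let $G_s$ be the invertible diagonal matrix with entries
$$
G_s(S)=\prod_{i=1}^n d_i^{\,\eta_i(S)}\,s^{-i\,\phi_i(S)} .
$$
Conjugation by $G_s$ multiplies the entry from $S$ to $S'$ by $G_s(S')/G_s(S)$. For an ordinary move of type $(i,j,c)$, Lemma \ref{lem:moves} b) gives
$$
\frac{G_s(S')}{G_s(S)}=\Big(\frac{d_j}{d_i}\Big)^{[c=3]}s^{\,j-i}.
$$
The contribution of this move to $G_sM'_sG_s^{-1}$ is therefore
$$
\pm\, b_{ij}\,s^{\,j-i}=\pm\frac{s^{i+j}}{s^{2i}-s^{2j}}=\pm\frac1{s^{\,i-j}-s^{\,j-i}},
$$
which tends to $0$ as $s\to\infty$, both for $i<j$ and for $i>j$. On the other hand, $b_{ij}$ tends to $1$ if $j<i$ and to $0$ if $j>i$, so $\kappa_i$ tends to $i$.

It follows that $G_sM'_sG_s^{-1}$ converges to the diagonal matrix whose entry at $S$ is
$$
\sum_{i:\ \nu_i\in\{0,3\}}i .
$$
All the matrices $G_sM'_sG_s^{-1}$ have characteristic polynomial $\chi$, hence so does their limit. Finally, the sets $S_i$ with $\nu_i=0$ and $\nu_i=3$ correspond to the monomials $X_i$ and $E_iF_i$, whose tridegrees are recorded by $w$ and $uv$. The other six sets contribute $h$. This gives the stated generating function.
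\end{proof}

Since $\calL_0$ is symmetric, it is diagonalisable over $\mC$, and Theorem B follows.

\section{The homology of $\goh_D$}\label{sec:homology}

We return to the universal polynomial $\calD\in A[t]$ and show that the homology is unaffected by collisions.

\begin{theorem}\label{teo:family}
The following hold.
\begin{enumerate}[\indent a)]
\item Each trigraded component of $H_\bullet(\goh_\calD)$ is a free $A$-module, and the generating function of the ranks is $h^n$.
\item If $B$ is a commutative $k$-algebra and $D\in B[t]$ is monic of degree $n$, then the natural map $H_\bullet(\goh_\calD)\otimes_AB\to H_\bullet(\goh_D)$ is an isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\calL=\calL_\calD$ and $\partial=\partial_\calD$. Put $M=8^n$, the rank of $C$, and
$$
\Pi(T)=\prod_{m=1}^N(T-m)^M .
$$
By Theorem \ref{teo:spectrum} and the Cayley--Hamilton theorem, $\calL^M\,\Pi(\calL)=0$. As $\Pi(0)$ is a unit of $k$, the polynomials $T^M$ and $\Pi(T)$ generate the unit ideal of $k[T]$. Thus
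$$
C=K\oplus K',\qquad K=\ker\calL^M,\qquad K'=\ker\Pi(\calL),
$$
and the two projections are polynomials in $\calL$. In particular, $K$ and $K'$ are trigraded and stable under $\partial$ and $\delta$, and the decomposition commutes with base change.

On $K'$ the operator $\calL$ has an inverse, which is a polynomial in $\calL$. Then $\delta\calL^{-1}$ is a contracting homotopy of $K'$. Consequently, for every $B$ and $D$, the homology of $\goh_D$ is the homology of $K\otimes_AB$.

We claim that $\partial$ vanishes on $K$. After base change along $\ev_z$, the module $K$ becomes the generalised kernel of the Laplacian. By Theorem \ref{teo:spectrum} its trigraded dimension is $h^n$. By Lemma \ref{lem:kunneth} its homology also has trigraded dimension $h^n$, so its differential is zero. The claim now follows from Lemma \ref{lem:torsion}. Hence $H_\bullet(\goh_D)=K\otimes_AB$ for every $B$ and $D$. This proves b), and shows that the components of $H_\bullet(\goh_\calD)=K$ are projective of the stated ranks.

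To see that they are free, give $a_i$ weight $i$. Then $\calL$ is homogeneous of weight zero, so each component of $K$ is a graded projective $A$-module. Its reduction modulo $(a_1,\dots,a_n)$ is graded and projective over the principal ideal domain $k$, and so it has a homogeneous basis. By the graded Nakayama lemma, a homogeneous lift of this basis is a basis over $A$.
\end{proof}

\begin{corollary}\label{cor:M}
Let $B$ be a field of characteristic zero or greater than $N$, and let $D\in B[t]$ be monic of degree $n$. Then $H_\bullet(\goh_D)$ has trigraded Poincar\'e polynomial $h^n$. In particular, $\goh$ has property M:
$$
\sum_j\dim H_j\big(\goh\otimes\mC[t]/(t^n)\big)\,y^j=(1+2y+2y^2+y^3)^n .
$$
\end{corollary}

\begin{proof}
Such a field is a $k$-algebra, so Theorem \ref{teo:family} applies. For the last formula, set $u=v=w=y$.
\end{proof}

\begin{remark}\label{rmk:higher}
Theorem B has no direct analogue in higher dimension, because the eigenvalues need not be rational. Take the five-dimensional Heisenberg algebra and $n=2$. On the chains without central factors, the boundary operator is $x_0Y_0+x_1Y_1$ and the Laplacian is $Y_0^*Y_0+Y_1^*Y_1$, where now the star denotes the adjoint. These chains form a representation of $\mathfrak{sp}(4)$ which contains the adjoint representation. In it, $Y_0$ and $Y_1$ act as Chevalley root vectors for the roots $2\varepsilon_1$ and $\varepsilon_1+\varepsilon_2$. On the Cartan subalgebra the Laplacian then has matrix $\left(\begin{smallmatrix}3&1\\1&1\end{smallmatrix}\right)$, with eigenvalues $2\pm\sqrt2$. Lemma \ref{lem:constant} and the argument of Theorem \ref{teo:family} still apply to these algebras over $\mC$, but the kernel of the Laplacian has to be bounded in a different way.
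\end{remark}

\end{document}
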